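# Testing for common jumps in a large panel of discretely observed processes: the detection boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional Itô semimartingale is observed at $n$ equally spaced times, and $d$ may be much larger than $n$. We determine which common jumps of its components can be detected. The null hypothesis, that no two components jump together, allows arbitrary correlations, rough or discontinuous volatility, and idiosyncratic jumps of infinite variation. A single test detects every jump outside an explicit set. In approximate factor models no test does better, apart from logarithmic factors. Jumps of size $n^{-1/2}d^{-1/4}$, invisible in every pair of components, can be detectable in the panel, but the gain stops at $n^{-3/4}$ however large $d$ is. A second test has a prescribed level and attains the exact detection constant for small, widespread jumps.

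## 1. Introduction

Whether jumps of asset prices can be diversified away, as Merton [18] assumed, depends on whether different assets jump at the same time. Jacod and Todorov [12] gave model-free tests of this for two discretely observed prices, and proposed to treat a larger system one pair at a time. But diversification concerns many assets, and their number often exceeds the number of observations in a day. The problem then changes in two ways. Unrelated jumps begin to fall in the same sampling interval by accident. On the other hand, a jump too small to be seen in any one asset may be visible in the whole cross-section.

We ask which common jumps can be detected when $d$ prices are observed with mesh $\Delta_n=1/n$. There are three ways for a jump vector to hide:

- it may look like an ordinary Brownian increment;
- its coordinates may be small, with a sum of squares at most of order $\Delta_n(\sqrt d+d\Delta_n^h)$;
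- its large coordinates may be explainable as separate jumps falling in one interval.

Here $h=\min(1/2,H,1-r/2)$, where $H$ is the regularity of the volatility and $r$ bounds the jump activity. Our main result is that, up to logarithmic factors, the undetectable jumps in an approximate factor model are the sums of vectors of these three kinds. The test needs no knowledge of the factors, of their number, or of the assets involved. Its validity does not require a factor model at all.

In particular, the critical size of a jump shared by all assets is
$$\sqrt{\Delta_n}\,\big(d^{-1/4}+\Delta_n^{h/2}\big).$$
This is polynomially smaller than anything visible in a fixed number of assets, but never smaller than $\Delta_n^{3/4}$. In the other direction, if $d=n^\gamma$ with $\gamma>1/2$, a jump common to an unspecified pair cannot be detected at any size.

The bivariate tests of [12] have been extended to noisy and asynchronous data [1, 17]. Tests for many assets were proposed in [2, 4, 7], and jump factor models with $d\to\infty$ are studied in [15, 19]. The closest work is that of Jacod, Lin and Todorov [10], who test for jumps affecting a significant part of a large panel, without restricting the relative size of $d$ and $n$. To our knowledge, none of these papers determines how small or how sparse a detectable jump may be, or gives a matching lower bound.

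Several tools have precedents. Rotation tests are described in [14] and applied to high-dimensional outliers in [6]. The term $\sqrt d$ and the priors with random signs are classical in Gaussian signal detection [9]. That small jumps can imitate volatility underlies the lower bound of [11], and Liu [16] obtains this with jumps that react to the price within a sampling interval. We use reactive coefficients of this kind to imitate a common jump.

Sections 2 and 3 contain the assumptions and the statistics. The detection boundary is given in Section 4 and the exact constant in Section 5. All proofs are gathered in Section 6.

## 2. Setting and assumptions

We observe $X=(X^1,\dots,X^d)$ at the times $t_i=i\Delta_n$, $0\le i\le n$. Write $I_i=(t_{i-1},t_i]$ and $\Delta_i^nX=X_{t_i}-X_{t_{i-1}}$. The dimension $d=d_n\ge2$ is restricted only by
$$\ell:=\log(nd)=n^{o(1)}.$$
The components have the form
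$$X^j_t=X^j_0+\int_0^tb^j_s\,ds+\int_0^t\sigma^j_s\,dW_s+\int_0^t\!\!\int x_j1_{\{|x_j|\le1\}}\,\tilde\mu(ds,dx)+\int_0^t\!\!\int x_j1_{\{|x_j|>1\}}\,\mu(ds,dx).$$
Here $W$ is a Wiener process of any finite dimension and $\sigma^j$ is the $j$th row of $\sigma$. The jump measure $\mu$ has compensator $dt\,F_t(dx)$, and $\tilde\mu$ is the compensated measure.

Put $c=\sigma\sigma^\top$. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|_*=\|\cdot\|_F/\sqrt d$. Fix $L\ge2$, $H\in(0,1]$ and $r\in(0,2)$, and set
$$g(y)=|y|^r\wedge1,\qquad h=\min(1/2,\,H,\,1-r/2),\qquad f=1+d\Delta_n^h .$$

**Assumption (H).** (a) For all $j$ and $t$, we have $|b_t^j|\le L$, $c^{jj}_t\le L$ and $\int g(x_j)F_t(dx)\le L$.

(b) The process $\sigma$ is adapted and càdlàg, and for $s\le t\le v$,
$$|\sigma_t-\sigma_s|_*\wedge|\sigma_v-\sigma_t|_*\le L(v-s)^H .$$

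The null hypothesis $\mathcal H_0$ consists of the processes satisfying (H) in which, almost surely, no two components jump at the same time. Its subclass $\mathcal H_0^c$ is defined by the stronger condition $|\sigma_t-\sigma_s|_*\le L|t-s|^H$.

**Remark 2.1.** No independence is assumed. All coefficients may depend on the past of the whole panel, so leverage and contagion are allowed. Condition (b) permits market-wide volatility jumps.

The proofs use (b) only pathwise. If it holds only on some event, the conclusions hold on that event. For example, suppose the rows of $\sigma$ are Itô semimartingales with uniformly bounded characteristics and jumps. Then Chentsov's criterion gives (b) for every $H<1/4$, with probability close to 1 when $L$ is large. For continuous rows, Kolmogorov's criterion gives every $H<1/2$.

## 3. The test statistics

Let $k=k_n$ be a multiple of 4 with $k\ge\ell^2$ and $k=n^{o(1)}$, and put $u=k\sqrt{\Delta_n}$. We examine the indices $k<i\le n-k$.

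*3.1. Large coordinates.* For $x\in\mathbb R^d$, let
$$\Pi(x)=\prod_{j:\,|x_j|>u}\Big(1+\frac{g(x_j)}{k^2d\Delta_n}\Big).$$
When no two components jump together, $\Pi(\Delta_i^nX)$ is essentially dominated by a Doléans exponential with mean close to 1.

*3.2. Small coordinates.* Define the truncated returns $Y_i\in\mathbb R^d$ by
$$Y_i^j=\Delta_n^{-1/2}\,\Delta_i^nX^j\,1_{\{|\Delta_i^nX^j|\le3u\}},$$
and let $G_i=(\langle Y_{i+l},Y_{i+l'}\rangle)_{-k\le l,l'\le k}$ be their local Gram matrix. Set
$$T_i=\min\{v^\top G_iv:\ \|v\|=1,\ v_0\ge1/2\}.$$
This measures how much of $Y_i$ cannot be cancelled by neighbouring returns. Factor moves can be cancelled, so no loadings have to be estimated.

Write $\lambda_{(q)}$ for the $q$th smallest eigenvalue. Let $\tau_i^\pm$ be the eigenvalue $\lambda_{(k/2)}$ of the Gram matrix of $Y_{i\pm1},\dots,Y_{i\pm k}$.

*3.3. The critical region.* We flag the indices in
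$$\widehat{\mathcal I}_n=\big\{i:\ \Pi(\Delta_i^nX)>n\ \text{ or }\ T_i>\max(\tau_i^-,\tau_i^+)+k^5f\big\}$$
and reject the null hypothesis if this set is not empty. The procedure depends on $r$ and $H$, but not on $L$.

## 4. The detection boundary

An *alternative* is a process
$$X_t=X_t^0+\theta\,1_{\{t\ge S\}},\qquad X^0\in\mathcal H_0. \tag{4.1}$$
Here $S\in I_i$ is nonrandom, $k<i\le n-k$, and $\theta$ is $\mathcal F_{t_-}$-measurable, where $[t_-,t_+]=[t_{i-k-1},t_{i+k}]$ is the window around $I_i$. We put
$$\bar c=c_{t_-},\qquad \varpi=\sup_{t_-\le t\le t_+}|\sigma_t-\sigma_{t_-}|_* .$$

For a covariance matrix $c$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, let $\Sigma_K(c)=(\sum_{l>K}\lambda_l^2)^{1/2}$. For $m,A>0$, define
$$\mathcal E(c,A)=\{c^{1/2}z:\ \|z\|^2\le A\Delta_n\},$$
$$\mathcal S(m,A)=\Big\{x:\ \sum_j(x_j^2\wedge\Delta_n)\le Am\Delta_n,\quad \prod_{j:\,x_j^2>A\Delta_n}\Big(1+\frac{g(x_j)}{Ad\Delta_n}\Big)\le An\Big\}.$$
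Both sets increase with $A$. The second is invariant under signed permutations of the coordinates.

**Theorem 4.1.** (a) *We have $\sup_{X\in\mathcal H_0}\mathbb P(\widehat{\mathcal I}_n\neq\varnothing)\to0$.*

(b) *Let $m=\Sigma_{k/4}(\bar c)+f+d\varpi$. Uniformly over all alternatives,*
$$\mathbb P\big(\theta\notin\mathcal E(\bar c,k^7)+\mathcal S(m,k^7),\ \ i\notin\widehat{\mathcal I}_n\big)\to0 .$$

The converse holds at every nondegenerate covariance matrix, even if the statistician knows it. Set
$$m_n=\sqrt d+d\Delta_n^h .$$

**Theorem 4.2.** *Let $d\ge16$, $c\succeq L^{-1}\mathrm{Id}$ and $\max_jc^{jj}\le L/2$. Take any*
$$\theta'\in\mathcal E(c,\ell^{-4}),\qquad x\in\mathcal S(m_n,\ell^{-4}).$$
*For $n$ large there is $X^0\in\mathcal H_0^c$, with $c_{t_i}=c$ for all $i$, having the following property. Let $S$ be uniform on $(1/4,3/4]$ and $\pi$ a uniform signed permutation, with $S,\pi,X^0$ independent. Then the total variation distance between the laws of the observations of*
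$$X^0\qquad\text{and}\qquad X^0+(\theta'+\pi x)1_{[S,1]}$$
*tends to 0, uniformly in $c,\theta',x$.*

Thus for every test there is a choice of the time, the assets and the signs at which its power exceeds its level by at most $o(1)$.

To compare the theorems, take $k\sim\ell^2$ and $X^0\in\mathcal H_0^c$, and suppose that $\Sigma_{k/4}(\bar c)\le L\sqrt d$. This holds in the approximate factor models of [5], in which a bounded number of eigenvalues exceed $L$. Then $m=O(km_n)$. So the boundary is given by the single family
$$\mathcal E(\bar c,A)+\mathcal S(m_n,A):$$
detection succeeds outside it for $A=\ell^{17}$, and fails inside it, in the sense of Theorem 4.2, for $A=\ell^{-4}$.

For a concrete phase diagram, let $d=\lfloor n^\gamma\rfloor$ with $\gamma>0$. Consider $X^0\in\mathcal H_0^c$ with $\lambda_{K+1}(c_t)\le L$ for a fixed $K$. Let $\theta$ have $p$ nonzero coordinates $\pm n^{-\rho}$, where $\rho\ge0$, at unknown positions and with independent fair signs. Either $p=\lfloor n^\beta\rfloor$ with $0<\beta\le\gamma$, or $p\ge2$ is fixed, in which case we put $\beta=-1/p$.

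**Corollary 4.3.** *Let $\beta_0=\max(\gamma/2,\gamma-h)$ and*
$$\rho^*=\begin{cases}(1+\beta-\beta_0)/2,&\beta>\beta_0,\\[2pt] \min\{1/2,\ (1+\beta-\gamma)/r\},&\beta\le\beta_0.\end{cases}$$
*If $\rho<\rho^*$, both error probabilities of our test tend to 0. If $\rho>\rho^*$, the sum of the two maximal error probabilities of any test is at least $1-o(1)$. If $\rho^*<0$, the latter holds for jumps of arbitrary size.*

**Remark 4.4.** For $p=d$ we get $\rho^*=1/2+\min(\gamma/4,h/2)\le3/4$. When $h=1/2$, the null process that enforces the barrier $3/4$ is a Brownian motion with bounded drift. Knowing the volatility and excluding idiosyncratic jumps therefore does not remove it.

**Remark 4.5.** By conditioning, (4.1) covers random times and sizes that are independent of the noise driving $X^0$. Since the statistics are local, it also covers any bounded number of common jumps in disjoint windows.

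Some restriction on $\theta$ is necessary. If $X^0$ is a Brownian motion, the jump $\theta=-2(X^0_S-X^0_{t_{i-1}})$ leaves the law of the data unchanged. Nor can the term $d\varpi$ be dropped in general. If all idiosyncratic variances rise by $\varpi$ in the middle of $I_i$, adding a jump with law $\mathcal N(0,\frac12\varpi\Delta_n\mathrm{Id})$ has the same effect as moving the rise to $t_{i-1}$.

## 5. A prescribed level and the exact constant

When $\sqrt d$ dominates $d\Delta_n^h$, the logarithmic gap can be closed for jumps with small coordinates. In this section $k\ge\ell^4$. Fix $\alpha\in(0,1)$, put $k'=2k+1$, and define
$$\delta_i=k^{1/3}\big(\lambda_{(k'-\lfloor\sqrt k\rfloor)}(G_i)-\lambda_{(1)}(G_i)\big)+k^6f,\qquad \Psi_i=\delta_i\big(G_i+(\delta_i-\lambda_{(1)}(G_i))\mathrm{Id}\big)^{-1}.$$
Let $q_i$ be the lower $\alpha/n$-quantile of $U^\top\Psi_iU$ given the data, where $U$ is uniform on the unit sphere of $\mathbb R^{k'}$. It can be obtained by simulation. The second test flags
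$$\widehat{\mathcal I}'_n=\{i:\ \Pi(\Delta_i^nX)>n\ \text{ or }\ (\Psi_i)_{00}<q_i-1/k\}.$$

Fix $K\ge0$ and $\varepsilon\in(0,1)$. Let $\mathcal C$ be the set of covariance matrices with $\max_j c^{jj}\le L$, $\lambda_{K+1}(c)\le L$ and $\Sigma_K(c)^2\ge d/L$. Write $\theta_\perp$ for the component of $\theta$ orthogonal to the $K$ leading eigenvectors of $\bar c$.

**Theorem 5.1.** (a) *We have $\limsup_n\sup_{X\in\mathcal H^c_0}\mathbb P(\widehat{\mathcal I}'_n\ne\varnothing)\le\alpha$.*

*In (b) and (c), suppose that $n^\varepsilon\le d\le n^{2h-\varepsilon}$.*

(b) *We have $\mathbb P(i\in\widehat{\mathcal I}'_n)\to1$, uniformly over the alternatives with $X^0\in\mathcal H_0^c$, $\bar c\in\mathcal C$, $\|\theta\|_\infty\le\sqrt{\Delta_n}$ and*
$$\|\theta_\perp\|^2\ge(2+\varepsilon)\,\Delta_n\Sigma_K(\bar c)\sqrt{\log n}.$$

(c) *Let $c\in\mathcal C$ and $X^0=c^{1/2}W$. There is a random pair $(S,\theta)$, independent of $W$, with $\|\theta\|_\infty\le\sqrt{\Delta_n}$ and*
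$$\|\theta_\perp\|^2=(2-\varepsilon)\,\Delta_n\Sigma_K(c)\sqrt{\log n},$$
*such that the total variation distance between the laws of the observations of $X^0$ and $X^0+\theta1_{[S,1]}$ tends to 0.*

In this regime the test does as well, to first order, as an oracle who knows the covariance matrix and knows that the null process is a Brownian motion. All our results are asymptotic, and the powers of $k$ have not been tuned for finite samples.

## 6. Proofs

### 6.1. Preliminaries

Constants $C$ may depend on the fixed parameters, and $n$ is large. A statement holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $C(nd)^Ce^{-k/C}$. Since $k\ge\ell^2$, polynomially many such statements hold simultaneously with probability tending to 1.

Let $N$ be a local martingale in a Euclidean space, starting from 0, with jumps of norm at most $a$. Let $\langle N\rangle$ be the trace of its predictable bracket. Then
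$$\mathbb P\Big(\sup_{t\le1}\|N_t\|\ge x,\ \langle N\rangle_1\le v\Big)\le4\exp\Big(-\frac{x^2}{4v+4ax}\Big). \tag{6.1}$$
In dimension two this follows from the Bernstein inequality for each coordinate. The general case reduces to it, because by [13] there is a planar local martingale with the same norm, quadratic variation and bracket. In particular, if $a\le C\sqrt v$, then w.o.p. $\sup\|N\|\le k\sqrt v/10$ on $\{\langle N\rangle_1\le Cv\}$.

For a standard Gaussian vector $\xi$ and a symmetric matrix $B$, diagonalization gives (see [3], Example 2.12)
$$\mathbb P\big(\xi^\top B\xi-\operatorname{tr}B>2\|B\|_F\sqrt x+2\|B\|x\big)\le e^{-x}. \tag{6.2}$$

The next lemma is the reason why validity requires no factor structure.

**Lemma 6.1.** *Let $\mathbf Z$ have i.i.d. centered Gaussian columns $Z_0,\dots,Z_k\in\mathbb R^d$, with any covariance, and fix $y\in\mathbb R^d$. Let $\tilde\tau$ be the eigenvalue $\lambda_{(k/2)}$ of the Gram matrix of $Z_1,\dots,Z_k$. W.o.p. there is a unit vector $v$ with*
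$$v_0\ge1/2,\qquad\langle y,\mathbf Zv\rangle=0,\qquad\|\mathbf Zv\|^2\le\tilde\tau .$$

*Proof.* By interlacing, it suffices to prove this with $\lambda=\lambda_{(k/2)}(\mathbf Z^\top\mathbf Z)$ in place of $\tilde\tau$. Choose measurably a subspace $E$ of dimension $k/2-1$ on which $\langle y,\mathbf Zv\rangle=0$ and $\|\mathbf Zv\|^2\le\lambda\|v\|^2$.

Let $O$ be an independent Haar orthogonal matrix. Then $\mathbf ZO$ has the law of $\mathbf Z$, and $O^\top E$ has the same two properties for $\mathbf ZO$. This subspace is uniformly distributed. The squared norm of the projection of $e_0$ on it therefore has the law of $\chi^2_{k/2-1}/(\chi^2_{k/2-1}+\chi^2_{k/2+2})$, with independent terms. This exceeds $1/4$ w.o.p. Take $v$ to be the normalized projection. $\square$

### 6.2. Estimates

Let $X^0\in\mathcal H_0$, and write
$$X^0=X_0^0+D+M+J+\bar J .$$
Here $M=\int\sigma\,dW$, the process $\bar J^j$ is the sum of the jumps of $X^{0,j}$ exceeding $\sqrt{\Delta_n}$ in absolute value, and $J^j$ is the compensated sum of the others. By (H)(a),
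$$|\Delta_i^nD^j|\le2L\Delta_n^{h+1/2},\qquad d\langle J^j\rangle_t\le L\Delta_n^h\,dt, \tag{6.3}$$
and $\bar J^j$ has jump intensity at most $L\Delta_n^{h-1}$. Since there are no common jumps, the martingales $J^j$ are orthogonal and each jump of $J$ has one nonzero coordinate.

A *cell* is an interval of length at most $\Delta_n$ with endpoints on the fine grid $\Delta_n^2\mathbb N$. Write $W(I)$ for the increment of $W$ over a cell $I$, and similarly for other processes. For a fine grid time $s\le\inf I$, called the freezing time, put
$$Z^s(I)=\frac{\sigma_sW(I)}{\sqrt{\Delta_n}},\qquad V(I)=\frac{J(I)}{\sqrt{\Delta_n}},\qquad\varpi(s,I)^2=\frac1{\Delta_n}\int_I|\sigma_t-\sigma_s|_*^2\,dt .$$

**Lemma 6.2.** *W.o.p. the following hold for all $i$, all cells $I,I'$, and all fine grid times $s$ preceding both cells.*

(a) $\|Z^s(I)\|_\infty+\|V(I)\|_\infty\le k$, *and* $\|\Delta_i^nX^0-\Delta_i^n\bar J\|_\infty\le u/2$.

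(b) *On $I_i$, each $\bar J^j$ has at most $k$ jumps, and $\bar J$ has at most $kf$ jumps.*

(c) $\|M(I)/\sqrt{\Delta_n}-Z^s(I)\|_1\le kd\,(\varpi(s,I)+\sqrt{\Delta_n})$.

(d) $\|V(I)\|^2\le k^2f$, *and* $|\langle Z^s(I),V(I')\rangle|\le k^2f$.

*Proof.* Part (a) follows coordinatewise from (6.1) and (6.3).

A counting process $N$ whose compensator is at most $\Lambda$ satisfies $\mathbb Ee^{N}\le e^{2\Lambda}$. Taking $\Lambda=L$ and $\Lambda=Lf$ gives (b).

The martingale in (c) has bracket $d\varpi(s,I)^2\le4Ld$. Apply (6.1) with the $O(\log n)$ relevant values $v=2^qd\Delta_n$, and use $\|\cdot\|_1\le\sqrt d\,\|\cdot\|$.

For (d), let $Z_t$ and $V_t$ be the running versions of $Z^s(I)$ and $V(I')$. Both $V$ and $\sigma_s^\top V$ have jumps bounded by $C$. Their brackets are at most $Cf$, because
$$\langle\sigma_s^\top V\rangle=\sum_jc_s^{jj}\langle V^j\rangle .$$
Hence w.o.p. both stay below $k\sqrt f$ in norm. Next,
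$$\langle Z_1,V_1\rangle=\int\langle Z,dV\rangle+\int\langle V_-,dZ\rangle .$$
Stop the first integral when $\|Z\|_\infty$ reaches $k$, which w.o.p. does not happen. Its jumps are then at most $k$ and its bracket at most $Lk^2f$. The second integral is continuous, with bracket at most $\sup\|\sigma_s^\top V\|^2\le k^2f$. Now (6.1) gives the claim. $\square$

We draw two consequences for observations of $X^0$.

First, split $I_l$ into at most two cells, each with a freezing time such that $\varpi(s,I)\le\varpi_0$. Let $Z_l$ be the sum of the corresponding vectors $Z^s(I)$, and $V_l=V(I_l)$. Coordinates in which $\bar J$ does not jump on $I_l$ are not truncated. There are at most $kf$ other coordinates, and $Y_l,Z_l,V_l$ are bounded there by $Ck$. By (6.3) and Lemma 6.2(c),
$$Y_l=Z_l+V_l+R_l,\qquad\|R_l\|_1\le C(k^2f+kd\varpi_0). \tag{6.4}$$
Suppose that $\varpi_0\le Ck\Delta_n^h$. For at most $2k+1$ unsplit intervals with a common freezing time, Lemma 6.2(a) and (d) then give
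$$\big\|(\langle Y_l,Y_{l'}\rangle)-(\langle Z_l,Z_{l'}\rangle)\big\|\le Ck^4f, \tag{6.5}$$
since each entry of the difference is at most $Ck^3f$.

Second, if $|\Delta_i^nX^{0,j}|>u$, then $|\Delta_i^nX^{0,j}|\le2|\Delta_i^n\bar J^j|$. By Lemma 6.2(b), this implies $g(\Delta_i^nX^{0,j})\le4k\sum_{t\in I_i}g(\Delta\bar J^j_t)$. Only one component jumps at a time, so w.o.p.
$$\Pi(\Delta_i^nX^0)\le\Gamma_i:=\prod_{t\in I_i}\Big(1+\frac4{kd\Delta_n}\sum_jg(\Delta\bar J^j_t)\Big).$$
This is the Doléans exponential of an increasing process whose compensator has density at most $4L/(k\Delta_n)$. Thus $\mathbb E\Gamma_i\le e^{4L/k}$. Since $\Gamma_i\ge1$,
$$\mathbb P(\Gamma_i>y)\le\frac C{k(y-1)},\qquad y>1. \tag{6.6}$$

### 6.3. Proof of Theorem 4.1(a)

By (6.6), $\mathbb P(\max_i\Pi(\Delta_i^nX)>n)\le C/k+o(1)$. It remains to bound $T_i$ w.o.p. for a given $i$.

*Step 1.* Fix a fine grid time $s\in[t_{i-1},t_i]$, and let $\kappa=(s-t_{i-1})/\Delta_n$. Freeze $\sigma$ at $t_-$ to the left of $s$, and at $s$ to the right.

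If $\kappa>0$, apply Lemma 6.1 conditionally on $\mathcal F_{t_-}$, with $y=0$, to the columns $\kappa^{-1/2}Z^{t_-}((t_{i-1},s])$ and $Z^{t_-}(I_{i-l})$, $1\le l\le k$. Multiply the resulting vector by $\sqrt\kappa/v_0$. W.o.p. we obtain an $\mathcal F_s$-measurable $w^-\in\mathbb R^k$ such that
$$z^-=Z^{t_-}((t_{i-1},s])+\sum_lw^-_lZ^{t_-}(I_{i-l})$$
satisfies
$$\|z^-\|^2\le(\kappa+\|w^-\|^2)\,\tilde\tau^-,\qquad\kappa+\|w^-\|^2\le4\kappa .$$
Here $\tilde\tau^-$ is the analogue of $\tau_i^-$ for the frozen increments. If $\kappa=0$, or if no such vector exists, take $w^-=0$. Let $y^-$ be the same linear combination with $V$ in place of $Z^{t_-}$.

Do the same on the right, conditionally on $\mathcal F_s$, with $1-\kappa$ in place of $\kappa$ and with $y=z^-+y^-$. This gives $w^+,z^+,y^+,\tilde\tau^+$, and
$$\langle z^-+y^-,z^+\rangle=0 .$$
Therefore
$$\|z^-+y^-+z^++y^+\|^2=\|z^-\|^2+\|z^+\|^2+2\langle z^-,y^-+y^+\rangle+2\langle z^+,y^+\rangle+\|y^-+y^+\|^2 .$$
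In each remaining cross term, the freezing time precedes both cells, so Lemma 6.2(d) applies. The vector $w=(w^-,1,w^+)$ satisfies $1\le\|w\|\le2$ and $\|w\|_1\le C\sqrt k$. Hence the last three terms total at most $Ck^3f$. By a union bound, all this holds w.o.p. for every $s$ at once.

*Step 2.* We now choose $s$ according to the path. Put $\varrho=L(t_+-t_-)^H$ and
$$t^*=\inf\{t\in[t_-,t_+]:|\sigma_t-\sigma_{t_-}|_*>2\varrho\},$$
with $\inf\varnothing=\infty$. Right continuity and (H)(b) give $|\sigma_t-\sigma_{t^*}|_*\le\varrho$ on $[t^*,t_+]$. Let $s$ be the first fine grid time in $[t_{i-1},t_i]$ that is at least $t^*$, or $s=t_i$ if there is none.

If $\kappa>0$, then $|\sigma_t-\sigma_{t_-}|_*\le2\varrho$ on $[t_-,s-\Delta_n^2]$. If $\kappa<1$, then $|\sigma_t-\sigma_s|_*\le2\varrho$ on $[s,t_+]$. So on each side that is used, we may take
$$\varpi_0=2\varrho+C\sqrt{\Delta_n}\le Ck\Delta_n^h .$$
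On those sides (6.5) gives $\tilde\tau^\pm\le\tau_i^\pm+Ck^4f$. By (6.4), replacing $z^-+y^-+z^++y^+$ by $\sum_lw_lY_{i+l}$ changes the squared norm by at most $Ck^4f$. Thus
$$w^\top G_iw\le\|w\|^2\max(\tau_i^-,\tau_i^+)+Ck^4f .$$
The vector $w/\|w\|$ is admissible in the definition of $T_i$, and $Ck^4<k^5$. So $T_i$ does not exceed its threshold. $\square$

### 6.4. Proof of Theorem 4.1(b)

We argue on the event that $i$ is not flagged, and discard events whose probability tends to 0 uniformly. By (6.6), we may assume that $\Pi(\Delta_i^nX^0)\le2$.

*Step 1.* If $|\theta_j|>2u$, then $|\Delta_i^nX^j|$ or $|\Delta_i^nX^{0,j}|$ is at least $|\theta_j|/2$. Hence
$$\prod_{j:\,|\theta_j|>2u}\Big(1+\frac{g(\theta_j)}{4k^2d\Delta_n}\Big)\le\Pi(\Delta_i^nX)\,\Pi(\Delta_i^nX^0)\le2n. \tag{6.7}$$
Each factor is at least $1+1/(4k^2f)$. So there are at most $8k^2f\log(2n)\le k^3f$ such coordinates.

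Let $\vartheta_j=\Delta_n^{-1/2}\theta_j1_{\{|\theta_j|\le2u\}}$ and $Z_l=Z^{t_-}(I_{i+l})$. A coordinate with $|\theta_j|\le2u$ in which $\bar J$ does not jump is not truncated. As for (6.4),
$$Y_{i+l}=\vartheta1_{\{l=0\}}+Z_l+V(I_{i+l})+R_l,\qquad\|R_l\|_1\le Ck^4(f+d\varpi).$$
Since $\vartheta$ is $\mathcal F_{t_-}$-measurable and $\|\vartheta\|_\infty\le2k$, (6.1) gives $|\langle\vartheta,V(I_{i+l})\rangle|\le k^2f$ w.o.p. Thus the Gram matrix $\tilde G$ of the vectors $\vartheta1_{\{l=0\}}+Z_l$ satisfies
$$\|G_i-\tilde G\|\le Ck^6(f+d\varpi). \tag{6.8}$$

*Step 2.* Let $P$ project on the $k/4$ leading eigenvectors of $\bar c$, with $P=\mathrm{Id}$ if $d\le k/4$. Put
$$N_l=(\mathrm{Id}-P)Z_l,\qquad\vartheta_\perp=(\mathrm{Id}-P)\vartheta,\qquad\tau=\operatorname{tr}((\mathrm{Id}-P)\bar c),\qquad\Sigma=\Sigma_{k/4}(\bar c).$$
Condition on $\mathcal F_{t_-}$. By (6.2) and the Gaussian tail bound, w.o.p.
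$$|\langle N_l,N_{l'}\rangle-\tau1_{\{l=l'\}}|\le k\Sigma,\qquad|\langle\vartheta_\perp,N_l\rangle|\le k\sqrt\Sigma\,\|\vartheta_\perp\|. \tag{6.9}$$
The Gram matrix of the $PZ_l$ has rank at most $k/4$. So (6.8), (6.9) and interlacing give $\tau_i^\pm\le\tau+Ck^6m$. Since $i$ is not flagged, a minimizer $v$ for $T_i$ satisfies
$$v^\top\tilde Gv\le\tau+Ck^6m .$$
On the other hand, let $\vartheta'=-v_0^{-1}\sum_lv_lPZ_l$. By (6.9),
$$v^\top\tilde Gv=v_0^2\|P\vartheta-\vartheta'\|^2+\Big\|v_0\vartheta_\perp+\sum_lv_lN_l\Big\|^2\ge\tau+\frac{v_0^2}2\|\vartheta-\vartheta'\|^2-Ck^3\Sigma .$$
As $v_0\ge1/2$, we conclude that $\|\vartheta-\vartheta'\|^2\le Ck^6m$.

*Step 3.* We have $PZ_l=\bar c^{1/2}\zeta_l$, where $\zeta_l$ is conditionally standard Gaussian in a space of dimension at most $k/4$. W.o.p. $\|\zeta_l\|\le k$, so $\vartheta'=\bar c^{1/2}\zeta$ with $\|\zeta\|\le k^2$. Thus $\sqrt{\Delta_n}\,\vartheta'\in\mathcal E(\bar c,k^7)$ and $\|\vartheta'\|_\infty\le\sqrt L\,k^2$.

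Let $x=\theta-\sqrt{\Delta_n}\,\vartheta'$. Then
$$\sum_j(x_j^2\wedge\Delta_n)\le\Delta_n\big(\|\vartheta-\vartheta'\|^2+k^3f\big)\le k^7m\Delta_n .$$
If $x_j^2>k^7\Delta_n$, then $|\theta_j|\ge|x_j|/2>2u$. So (6.7) gives the product condition, and $x\in\mathcal S(m,k^7)$. $\square$

### 6.5. Two lemmas for the lower bounds

Below, distances between laws are in total variation.

**Lemma 6.3.** *Suppose that $\mathsf Q$ is within $o(1)$ of a law $\mathsf Q'$ with $\int(d\mathsf Q')^2/d\mathsf P=o(n)$. In $\mathsf P^{\otimes n}$, replace one factor by $\mathsf Q$, the $i$th being chosen with probability $p_i\le2/n$. The resulting mixture is within $o(1)$ of $\mathsf P^{\otimes n}$.*

*Proof.* Replacing $\mathsf Q$ by $\mathsf Q'$ costs $o(1)$. The $\chi^2$ divergence of the mixture from $\mathsf P^{\otimes n}$ is then $\sum_ip_i^2\,\chi^2(\mathsf Q'\|\mathsf P)=o(1)$. $\square$

The next lemma shows that a small independent shock can be imitated by a much smaller, or much rarer, reaction to the Brownian increment.

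**Lemma 6.4.** *Let $\nu$ be a symmetric law on $[-C\ell^{-2},C\ell^{-2}]$ with variance $\eta>0$, and let $\xi\sim\mathcal N(0,1)$. There is a variable $\zeta$, of either of the following forms, such that the law of $\xi+\zeta$ is within $Ce^{-\ell^2/4}$ of $\nu*\mathcal N(0,1)$.*

(a) *Fix $a>0$ with $2\eta\le a^2\le\ell^{-3}$. Given $\xi$, the variable $\zeta$ has the Laplace density $p_a(t)=e^{-|t|/a}/(2a)$ with probability $w(\xi)\le2\eta/a^2$, and is 0 otherwise.*

(b) *The variable $\zeta$ is a function of $\xi$, bounded by $\eta\ell^2$.*

*Proof.* Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The function $t\mapsto\int(|y|-|t|)^+\nu(dy)$ has integral $\eta$ and second derivative $2(\nu-\delta_0)$. Its convolution $\psi$ with $\phi$ therefore satisfies
$$\nu*\phi=\phi+\psi''/2 .$$
Because the support of $\nu$ is small, we have, uniformly on $|z|\le\ell+1$,
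$$\psi=(1+o(1))\eta\phi,\qquad|\psi'|\le C\eta\ell\phi,\qquad|\psi''|\le C\eta\ell^2\phi .$$

(a) Put $q=(\psi-a^2\psi'')/(2a^2)$. Since $p_a*(\psi-a^2\psi'')=\psi$, we get the exact identity
$$\nu*\phi=\phi+p_a*q-q .$$
On $|z|\le\ell$ we have $0\le q\le2\eta\phi/a^2$. Take $w=(q/\phi)1_{[-\ell,\ell]}$. The density of $\xi+\zeta$ is the right side of the identity with $q$ restricted to $[-\ell,\ell]$. The error is at most $2\int_{|z|>\ell}|q|\le Ce^{-\ell^2/4}$.

(b) The distribution function of $\nu*\phi$ is $\Phi_\nu=\Phi+\psi'/2$. Let $\delta=\eta\ell^2$. For $|z|\le\ell$,
$$|\Phi(z\pm\delta)-\Phi(z)|\ge\delta\phi(z)/2>|\psi'(z\pm\delta)|,$$
so $\Phi_\nu(z-\delta)<\Phi(z)<\Phi_\nu(z+\delta)$. Take $\zeta=(\Phi_\nu^{-1}(\Phi(\xi))-\xi)1_{\{|\xi|\le\ell\}}$. $\square$

### 6.6. Proof of Theorem 4.2

Put $\varsigma^2=1/(4L)$. We start from the Brownian motion
$$(c-2\varsigma^2\mathrm{Id})^{1/2}W'+\sqrt2\,\varsigma W'',$$
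where $W',W''$ are independent and $d$-dimensional. Note that $c-2\varsigma^2\mathrm{Id}\succeq c/2$.

At the start of each sampling interval, toss an independent coin that makes the interval *active* with probability $1/\ell$. Inactive intervals are left unchanged. Active ones are modified as below, using only the noise in that interval. The increments of $X^0$ are then i.i.d., with a law $\mathsf P$.

*Step 1. Large coordinates.* Call $x_j$ large if $x_j^2>\Delta_n/\ell^4$, and label these coordinates $x_1,\dots,x_p$. The first condition defining $\mathcal S$ gives $p\le m_n\le d/2$.

In the first half of an active interval we try to produce these jumps one after another. While $x_l$ is awaited, each of the $d-l+1$ assets not yet used jumps with intensity $1/g(x_l)$, by $\pm x_l$ with a fair sign. The clocks and signs are independent of the Brownian motions. This respects (H)(a), adds no drift by symmetry, and creates no common jump.

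In units of $\Delta_n$, the total waiting time $T$ is a sum of independent exponential variables with means at most $2g(x_l)/(d\Delta_n)$. The product condition gives $\mathbb Ee^{-\ell^4T/2}\ge\ell^4/n$. Hence
$$\mathbb P(T\le1/2)\ge\ell^4/n-e^{-\ell^4/4}\ge\ell^4/(2n).$$
Call the interval *successful* if it is active and $T\le1/2$. Given success, the positions and signs are uniformly distributed. The law $\mathsf P_1$ of the increment given success, including the modifications of Step 3, satisfies
$$\mathsf P\ge\frac{\ell^3}{2n}\,\mathsf P_1 . \tag{6.10}$$

*Step 2. The law to be imitated.* Under the alternative, the increment containing $S$ has a law within $1/\ell$ of
$$\mathsf Q=\operatorname{Law}(\theta'+\pi x)*\mathcal N(0,\Delta_nc).$$
Let $\xi$ be the standardized increment of $W''$ over the first half of the interval. It contributes $\varsigma\sqrt{\Delta_n}\,\xi$ to the Gaussian term.

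For the $d'=d-p$ other coordinates of $x$, put $y_j=x_j/(\varsigma\sqrt{\Delta_n})$, so that $|y_j|\le C\ell^{-2}$. Their symmetrized empirical law $\nu$ has variance
$$\eta\le C\ell^{-4}(d^{-1/2}+\Delta_n^h).$$
Condition on the positions and signs of the large coordinates. The other coordinates of $\xi+\pi x/(\varsigma\sqrt{\Delta_n})$ are then drawn, in random order, from the laws
$$\mathsf N_j=\tfrac12\mathcal N(y_j,1)+\tfrac12\mathcal N(-y_j,1).$$

We replace them by i.i.d. draws from the average $\bar{\mathsf N}=\nu*\mathcal N(0,1)$. Much sharper comparisons of this type are proved in [8], but the following argument suffices. By convexity, $\chi^2(\mathsf N_j\|\bar{\mathsf N})\le C\ell^{-4}$. The average of $q$ of these laws, sampled without replacement, thus has expected $\chi^2$ divergence at most $C/(q\ell^4)$ from $\bar{\mathsf N}$. Apply the chain rule for relative entropy, revealing at each stage which laws have been used; by convexity this can only increase each term. The relative entropy is at most
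$$\sum_{q\le d'}\frac C{q\ell^4}\le C\ell^{-3}.$$
By Pinsker's inequality, the replacement turns $\mathsf Q$ into a law $\mathsf Q''$ at distance $o(1)$.

*Step 3. Small coordinates.* Suppose first that $\Delta_n^h\le d^{-1/2}$, or that $\eta=0$. We make no further modification and take $\mathsf Q'=\mathsf Q''$. We have
$$\int\frac{(\nu*\phi)^2}{\phi}=\iint\cosh(yy')\,\nu(dy)\nu(dy')\le1+\eta^2 .$$
Translating the Gaussian term driven by $W'$ by $\theta'$ contributes a factor at most $e^{2/\ell^4}$ to the second moment of the likelihood ratio. By data processing,
$$\int(d\mathsf Q')^2/d\mathsf P_1\le e^{2/\ell^4}(1+\eta^2)^d\le C. \tag{6.11}$$

Otherwise $0<\eta\le C\Delta_n^h/\ell^4$. In the second half of a successful interval, we add $\varsigma\sqrt{\Delta_n}\,\zeta_j$, in conditional law, to each asset $j$ that has not jumped. Here $\zeta_j$ is built from $\xi_j$ as in Lemma 6.4, independently across assets. The method depends on which term attains the minimum $h$.

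- *Drift, if $h=1/2$.* Use Lemma 6.4(b) and the constant drift $2\varsigma\zeta_j/\sqrt{\Delta_n}$. It is bounded by $C/\ell^2$.

- *Idiosyncratic jumps, if $h=1-r/2$.* Use Lemma 6.4(a) with $a^2=\ell^{-3}$, so that $w\le C\Delta_n^h/\ell$. Let asset $j$ make at most one jump, with intensity $-2\log(1-w(\xi_j))/\Delta_n$. Its size is $\varsigma\sqrt{\Delta_n}$ times a variable with density $p_a$. Then $\int g(x_j)F_t(dx)\le C/\ell$. The clocks are independent, so there is no common jump.

- *Volatility, if $h=H$.* Use Lemma 6.4(a) with $a^2=2\eta$. A variable with density $p_a$ is conditionally Gaussian with variance $2a^2E$, where $E$ is standard exponential. Replace $E$ by 0 when it exceeds $\ell^2$, at a cost $e^{-\ell^2}$ per asset. With probability $w(\xi_j)$, add to the variance coefficient of $W''^j$ a tent function on the second half of the interval, with area $2\varsigma^2a^2E\Delta_n$. Its height is at most $C\Delta_n^H/\ell^2$ and its slope at most $C\Delta_n^{H-1}/\ell^2$. So every row of $\sigma$ is $H$-Hölder on $[0,1]$, with constant $o(1)$.

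In each case $X^0\in\mathcal H_0^c$ and $c_{t_i}=c$. Let $\mathsf Q'$ be $\mathsf P_1$ translated by $\theta'$. It is within $Cde^{-\ell^2/4}=o(1)$ of $\mathsf Q''$, and $\int(d\mathsf Q')^2/d\mathsf P_1\le e^{2/\ell^4}$.

Combining this bound, or (6.11), with (6.10), we get $\int(d\mathsf Q')^2/d\mathsf P\le Cn/\ell^3$. Lemma 6.3 completes the proof. $\square$

### 6.7. Proof of Corollary 4.3

We have $m\le n^{\beta_0+o(1)}$ and $m_n\asymp n^{\beta_0}$. Let $\rho<\rho^*$, and write $\theta=\theta'+x$ with $\theta'\in\mathcal E(\bar c,k^7)$. We show that $x\notin\mathcal S(m,k^7)$.

If $\beta\le\beta_0$, then $\rho<1/2$, while $\|\theta'\|_\infty\le n^{-1/2+o(1)}$. So $|x_j|\ge n^{-\rho}/2$ on the support of $\theta$. For some $\delta>0$, the product in the definition of $\mathcal S$ is at least $(1+n^{\delta-\beta})^p$, which exceeds $k^7n$.

If $\beta>\beta_0$, write $\theta'=y+y'$, where $y$ lies in the span of the $K$ leading eigenvectors and $\|y'\|^2\le Lk^7\Delta_n$. As $y$ ranges over this span, the sets $\{j:y_j>0\}$ have at most $(p+1)^K$ traces on the support of $\theta$, by Sauer's lemma. By Hoeffding's inequality, with probability tending to 1, every such $y$ has $y_j\theta_j\le0$ at $p/4$ or more points of the support. Then
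$$\sum_j(x_j^2\wedge\Delta_n)\ge\frac p8(n^{-2\rho}\wedge\Delta_n)-Lk^7\Delta_n>k^7m\Delta_n .$$
In both cases Theorem 4.1 applies.

Now let $\rho>\rho^*$. We check that $\theta\in\mathcal S(m_n,\ell^{-4})$. Note that $\rho^*=1/2$ when $\beta=\beta_0$, because $(1-h)/r\ge1/2$.

If $\beta\ge\beta_0$, there is no large coordinate, and $pn^{-2\rho}\le\ell^{-4}m_n\Delta_n$. If $\beta<\beta_0$, the first condition holds because $p\le\ell^{-4}m_n$. Either there is no large coordinate, or $\rho>(1+\beta-\gamma)/r$ and the product is at most $(1+n^{-\beta-\delta})^p\le n/\ell^4$ for some $\delta>0$. When $\rho^*<0$, this last bound holds at every size, since $g\le1$. Apply Theorem 4.2 with $c=\mathrm{Id}$ and $\theta'=0$. $\square$

### 6.8. Proof of Theorem 5.1

*Proof of* (a). The statistic $\Pi$ is handled by (6.6). Let $\tilde G$ be the Gram matrix of the $Z^{t_-}(I_{i+l})$, and compute $\tilde\delta,\tilde\Psi,\tilde q$ from it. By (6.5), w.o.p. $\|G_i-\tilde G\|\le Ck^4f$, so $|\delta_i-\tilde\delta|\le Ck^{13/3}f$. Both $\delta_i$ and $\tilde\delta$ are at least $k^6f$. The resolvent identity therefore gives
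$$|q_i-\tilde q|\le\|\Psi_i-\tilde\Psi\|\le Ck^{-5/3}.$$
So $(\Psi_i)_{00}<q_i-1/k$ implies $\tilde\Psi_{00}<\tilde q$. The law of $\tilde G$ is invariant under orthogonal conjugation. Hence this event has probability $\mathbb P(U^\top\tilde\Psi U<\tilde q)\le\alpha/n$. Sum over $i$. $\square$

*Proof of* (b). Use the notation of Section 6.4, with $K$ in place of $k/4$, and let $\mathbf N$ have columns $N_l$. Condition on $\mathcal F_{t_-}$. No coordinate of $\theta$ exceeds $2u$, so (6.8) holds w.o.p. The assumptions on $d$ give $f/\Sigma\le Cn^{-\varepsilon/2}$. Hence $\|G_i-\tilde G\|=o_P(\Sigma/k)$.

*Step 1.* Put
$$B_0=(\mathbf N^\top\mathbf N-\tau\,\mathrm{Id})/\Sigma,\qquad\varkappa=(2+\varepsilon/2)\sqrt{\log n},\qquad y=(\|\vartheta_\perp\|^2-\varkappa\Sigma)^{1/2}.$$
Then $y\ge\|\vartheta_\perp\|/C$, so $z=\mathbf N^\top\vartheta_\perp/y$ satisfies $\|z\|^2=O_P(k)$. The Gram matrix of the vectors $\vartheta_\perp1_{\{l=0\}}+N_l$ equals
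$$\mathbf N^\top\mathbf N+\varkappa\Sigma\,e_0e_0^\top+(ye_0+z)(ye_0+z)^\top-zz^\top .$$
Consequently
$$G_i/\Sigma=(\tau/\Sigma)\mathrm{Id}+B+\Lambda,\qquad\|B-B_0-\varkappa e_0e_0^\top\|=o_P(1/k),$$
where $\Lambda\succeq0$ has rank at most $K+1$.

Applying (6.2) on a $1/4$-net of the sphere gives $\|B_0\|=O_P(\sqrt k)$. The diagonal entries of $B_0$ are i.i.d., centered, with variance 2. Given $N_l$, the other entries of row $l$ are i.i.d. centered Gaussian. Their conditional variance has mean 1 and variance at most $C/d$. Thus $\mathbb E|(B_0^2)_{ll}-k'|\le C\sqrt k$. Since $\varkappa^2\le C\sqrt k$, we obtain
$$\begin{gathered}\|B\|=O_P(\sqrt k),\qquad\operatorname{tr}B=O_P(\sqrt k),\qquad B_{00}=\varkappa+O_P(1),\\ (B^2)_{00}=k'+O_P(\sqrt k),\qquad\operatorname{tr}(B^2)/k'=k'+O_P(\sqrt k).\end{gathered} \tag{6.12}$$

*Step 2.* By interlacing, the eigenvalue difference in the definition of $\delta_i$, divided by $\Sigma$, lies between
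$$s_B=\lambda_{(k'-\lfloor\sqrt k\rfloor)}(B)-\lambda_{(K+2)}(B)\qquad\text{and}\qquad2\|B\| .$$
The empirical variance of the eigenvalues of $B$ is $k'(1+o_P(1))$ by (6.12). It is also at most $s_B^2+O_P(\sqrt k)$. So $s_B\ge\sqrt k$ with probability tending to 1, and $\delta_i/\Sigma$ has exact order $k^{5/6}$ in probability. The same is true of
$$\delta=(\delta_i-\lambda_{(1)}(G_i)+\tau)/\Sigma=\delta_i/\Sigma+O_P(\sqrt k).$$

Let $\varphi(t)=\delta t/(\delta+t)$ and
$$\Xi=\varphi(B+\Lambda)=\delta\,\mathrm{Id}-(\delta^2\Sigma/\delta_i)\Psi_i .$$
The index $i$ is flagged once $\Xi_{00}$ exceeds the upper $\alpha/n$-quantile of $U^\top\Xi U$ by more than $\delta^2\Sigma/(k\delta_i)=o_P(1)$.

*Step 3.* In operator norm, $\varphi(B)=B-B^2/\delta+O_P(k^{-1/6})$. By the resolvent identity and the monotonicity of the matrix inverse, $\Xi-\varphi(B)$ is nonnegative, with rank at most $K+1$ and norm at most $2\delta$. Let $\Xi^\circ$ be the traceless part of $\Xi$. Then (6.12) gives
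$$\Xi^\circ_{00}\ge\varkappa-O_P(1),\qquad\|\Xi^\circ\|_F\le(1+o_P(1))k',\qquad\|\Xi^\circ\|=O_P(k^{5/6}).$$
In the first bound, the terms $k'/\delta$ coming from $B^2$ cancel.

Write $U=\xi/\|\xi\|$ with $\xi$ standard Gaussian. Outside an event of probability $o(1/n)$, we have $\|\xi\|^2\ge(1-k^{-1/4})k'$. By (6.2) with $x=\log(3n/\alpha)$, the upper quantile of $U^\top\Xi^\circ U$ is at most
$$(2+o_P(1))\sqrt{\log n}+O_P(k^{-1/6}\log n)=(2+o_P(1))\sqrt{\log n},$$
because $k\ge\ell^4$. Comparison with $\varkappa$ proves (b). $\square$

*Proof of* (c). Let $u_l$ be orthonormal eigenvectors of $c$, and put $t=(2-\varepsilon)\sqrt{\log n}/\Sigma_K(c)$. Take $S$ uniform on $(1/4,3/4]$ and, with independent fair signs $\epsilon_l$,
$$\theta=\sqrt{t\Delta_n}\sum_{l>K}\epsilon_l\lambda_lu_l .$$
This vector has the required norm. By Hoeffding's inequality, $\|\theta\|_\infty\le\sqrt{\Delta_n}$ with probability tending to 1. Conditioning on this event at the end changes the laws by $o(1)$.

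In the standardized eigencoordinates, the increment containing $S$ is shifted by $\pm a_l$, where
$$a_l^2=t\lambda_l\le tL\to0,\qquad\sum_{l>K} a_l^4=(2-\varepsilon)^2\log n .$$
Let $\mathsf Q$ be its law and $\mathsf P$ the null law. The log-likelihood ratio is $\sum_{l>K}(\log\cosh(a_ly_l)-a_l^2/2)$. Under $\mathsf Q$ its terms are independent, with means $a_l^4/4+O(a_l^6)$ and variances $O(a_l^4)$. So it equals $((1-\varepsilon/2)^2+o_P(1))\log n$.

Let $\mathsf Q'$ be $\mathsf Q$ conditioned on the likelihood ratio being at most $n^{1-\varepsilon/2}$. It is within $o(1)$ of $\mathsf Q$, and $\int(d\mathsf Q')^2/d\mathsf P\le2n^{1-\varepsilon/2}$. Lemma 6.3 applies. $\square$
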